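\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\title{One Lax Flow Forces Arithmetic Supports:\\ Matrix and Rational Difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which rational difference operators $L=Q^{-1}P$ with independent matrix coefficients admit a nontrivial support-preserving Lax deformation. If there is even one, then the supports of $P$ and $Q$ are arithmetic progressions with the same common difference, and there are infinitely many independent deformations. Conversely, all such pairs of progressions occur, apart from explicit degenerate cases. The auxiliary operators are arbitrary band matrices and need not depend locally on $L$. This strengthens a theorem of Carpentier, which concerns monic scalar finite-band operators with infinitely many local polynomial flows, and answers his question about matrix and rational operators. The proof uses the scattering of auxiliary operators by finite perturbations of a pure shift.
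\end{abstract}

\section{Introduction}
Many integrable lattices, from the Toda and Volterra chains to their relativistic and nonabelian versions, come from a spectral problem $P\psi=\lambda Q\psi$ with
\begin{equation}\label{pencil}
P=\sum_{e\in E}u_e\cS^e,\qquad Q=\sum_{f\in F}v_f\cS^f .
\end{equation}
Here $\cS$ is the shift, $E$ and $F$ are finite sets of integers, and the coefficients are $r\times r$ matrices depending on a site $x\in\Z$. As in \cite{AP11}, the Lax equation $\dot L=[A,L]$ for $L=Q^{-1}P$ is written as
\begin{equation}\label{lax}
\dot P=BP-PA,\qquad \dot Q=BQ-QA,
\end{equation}
where $A$ and $B$ are difference operators. The finite-band Lax operators of \cite{K85} correspond to $F=\{0\}$.

Carpentier \cite{C26} recently considered the problem of deciding which supports can occur. He takes $r=1$, $Q=1$, and $P$ monic with independent coefficients and with either $\min E<0<\max E$ or $\max E<0$. He proves that if there are infinitely many independent Lax flows whose auxiliary operators have difference polynomial coefficients, then $E$ is an arithmetic progression. His argument uses high powers of $L$, so it leaves room for other supports carrying finitely many flows. It also does not cover nonlocal flows, such as those given by fractional powers of $L$ \cite{C06}. He asks whether a similar rigidity holds for matrix and rational operators.

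We treat these cases together by asking \textit{for which $E$ and $F$ a generic pair \eqref{pencil} has any nontrivial Lax deformation at all.} A \emph{Lax deformation} is a pair $(\dot P,\dot Q)$ of the form \eqref{lax} with $\supp\dot P\subset E$ and $\supp\dot Q\subset F$. The coefficients of $A$ and $B$ may be arbitrary sequences of matrices. The deformation is \emph{gauge} if it can be obtained with $A$ and $B$ supported in $\{0\}$. Gauge deformations exist for all supports, and we regard them as trivial.

\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item $E,F\subset\Z$ are finite and nonempty, and are not both singletons;
\item the entries of all the matrices $u_e(x)$, $v_f(x)$ lie in a field of characteristic zero and are algebraically independent over $\mathbb{Q}$;
\item $(P,Q)$ has at least one Lax deformation which is not gauge.
\end{enumerate}
Then $E$ and $F$ are arithmetic progressions with the same common difference, and the space of Lax deformations modulo gauge is infinite-dimensional.

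Conversely, under 1 and 2, condition 3 holds for every such pair of progressions, with exactly two exceptions: the case $E=F$, and the case where $r=1$ and $\{E,F\}=\{\{i\},\{i,j\}\}$ for some integers $i\neq j$.
\end{theorem}

A singleton counts as a progression with any common difference. We call $(E,F)$ \emph{arithmetic} if $E$ and $F$ are progressions with the same common difference. For local flows of monic operators, Theorem \ref{main} has the following consequence.

\begin{corollary}\label{local}
Let $P$ and $Q$ be monic of different orders, and let the entries of their other coefficients freely generate a field $\mathcal F$ of rational difference functions over $\mathbb C$. Let $\partial$ be a derivation of $\mathcal F$ over $\mathbb C$ commuting with the shift, such that
\[
\partial P=BP-PA,\qquad \partial Q=BQ-QA,\qquad A,B\in \Mat_r(\mathcal F)[\cS,\cS^{-1}].
\]
If $(E,F)$ is not arithmetic, then $\partial P=[K,P]$ and $\partial Q=[K,Q]$ for a constant matrix $K$. In particular, $\partial=0$ when $r=1$.
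\end{corollary}

For $r=1$ and $Q=1$ this is the necessity statement of \cite{C26} with one nonzero flow in place of infinitely many. It is a counterpart for Lax operators of the principle that one symmetry implies infinitely many, proved for a class of scalar evolution equations in \cite{SW98}. Some familiar arithmetic pairs are listed below.

\begin{center}
\begin{tabular}{l|l|l}
$E$ & $F$ & Hierarchy\\ \hline
$\{1,1-p\}$ & $\{0\}$ & Volterra, Narita--Itoh--Bogoyavlensky\\
$\{1,0,-1\}$ & $\{0\}$ & Toda, nonabelian Toda\\
$\{N,N-1,\dots,-M\}$ & $\{0\}$ & bigraded Toda\\
$\{1,0\}$ & $\{0,-1\}$ & relativistic Toda\\
$\{N,N-1,\dots,0\}$ & $\{0,-1,\dots,-M\}$ & rational reductions of 2D Toda\\
$\{l+p,l\}$ & $\{p,0\}$ & Adler--Postnikov
\end{tabular}
\end{center}

The construction of hierarchies on arithmetic supports is known; see \cite{K85,BM94,C06,AP11,BCRR17,C26}. Our contribution is to show that no other support carries a flow. The same pairs of progressions appear in Izosimov's work on pentagram maps \cite{I22}, where they come from counting the equations in a discrete refactorization relation. For finite symmetric matrices, the zero patterns preserved by the Toda flow itself were found in \cite{ADH97}. In these two works the dynamics is prescribed, whereas here $A$ and $B$ are unknown.

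Section \ref{s2} splits an auxiliary operator into an upper and a lower part, each determined by finitely many initial values. In Section \ref{s3} we study how the upper part is scattered by finite perturbations of a pure shift. On a non-arithmetic support, this reduces it to a combination of powers of $L$ with periodic coefficients. In Section \ref{s4} we show that these combinations give only gauge deformations, and we prove Corollary \ref{local}. Section \ref{s5} counts the deformations of arithmetic pairs. Theorem \ref{main} is the union of Theorems \ref{rigid} and \ref{arith}.

\section{Difference Operators and Pencils}\label{s2}
Let $\Bbbk$ be a field of characteristic zero and let $R$ be the algebra of all sequences $\Z\to\Mat_r(\Bbbk)$. A sequence $c$ is \emph{scalar} if its values are multiples of the identity, and \emph{$d$-periodic} if $c(x+d)=c(x)$ for all $x$.

\begin{definition}
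Difference and pseudodifference operators are the elements $X=\sum X_j\cS^j$ of $R[\cS,\cS^{-1}]$ and $R((\cS^{-1}))$ respectively, with the product
\[
(XY)_j(x)=\sum_i X_i(x)Y_{j-i}(x+i).
\]
We put $\supp X=\{j\mid X_j\ne0\}$ and $\ord X=\max\supp X$, and we write $X_{>h}$, $X_{<h}$ for the truncations of $X$. The \emph{row} $x$ of $X$ is the family $(X_j(x))_j$.
\end{definition}

\begin{definition}
A \emph{pencil} is a pair of the form \eqref{pencil}, in which some coefficients may vanish. It is \emph{generic} if it satisfies condition 2 of Theorem \ref{main}. In that case $\K\subset\Bbbk$ denotes the field of rational functions over $\mathbb Q$ in its entries.

A pair of difference operators $(A,B)$ is \emph{auxiliary} if \eqref{lax} is a Lax deformation. It is \emph{upper} if $A$ and $B$ have positive support, $\ord(BP-PA)\le\max E$ and $\ord(BQ-QA)\le\max F$.
\end{definition}

From now on $E$ and $F$ satisfy condition 1 of Theorem \ref{main}. We use three symmetries of the problem:
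\begin{itemize}
\item the exchange of $P$ and $Q$;
\item the map $(P,Q,A,B)\mapsto(P\cS^m,Q\cS^m,\cS^{-m}A\cS^m,B)$;
\item the reflection $x\mapsto-x$, $\cS\mapsto\cS^{-1}$, which replaces $(E,F)$ by $(-E,-F)$.
\end{itemize}
They preserve genericity, arithmeticity, auxiliary pairs and gauge deformations. A pair is \emph{lower} if its reflection is upper.

\begin{lemma}\label{split}
If $(A,B)$ is auxiliary, then $(A_{>0},B_{>0})$ is upper and $(A_{<0},B_{<0})$ is lower. A generic pencil with $\max E=\max F$ has no nonzero upper pair.
\end{lemma}
\begin{proof}
Terms of $A$ and $B$ with nonpositive exponents contribute nothing to \eqref{lax} above the exponents $\max E$ and $\max F$. Together with the reflection, this gives the first claim.

For the second, we may assume $\max E=\max F=0$. Let $j>0$ be the largest exponent in a nonzero upper pair. Then
\[
B_j(x)u_0(x+j)=u_0(x)A_j(x),\qquad B_j(x)v_0(x+j)=v_0(x)A_j(x).
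\]
With $\ell=v_0^{-1}u_0$ we get $A_j(x)\ell(x+j)=\ell(x)A_j(x)$. By genericity $\ell(x)$ and $\ell(x+j)$ have no common eigenvalue. Hence $A_j=0$ and $B_j=0$, a contradiction.
\end{proof}

A pencil is \emph{normalized} if $\max F=0<N=\max E$ and all the matrices $u_N(x)$, $v_0(x)$ are invertible. Every generic pencil with $\max E\neq\max F$ can be normalized by the first two symmetries. For a normalized pencil we set
\[
L=Q^{-1}P=\sum_{i\le N}\ell_i\cS^i,\qquad \tilde L=PQ^{-1}=QLQ^{-1}.
\]
Fix integers $h\le0<k$. A \emph{solution} is an operator $A$ such that
\[
\supp A\subset(h,k],\qquad \ord[A,L]\le N+h.
\]
To a solution we attach $B=(QAQ^{-1})_{>h}$. The identity
\begin{equation}\label{ident}
Q[A,L]=(BP-PA)-(BQ-QA)L
\end{equation}
holds for all $A$ and $B$. It shows that for $h=0$ the pairs attached to solutions are exactly the upper pairs of order at most $k$. Negative values of $h$ are needed only in Section \ref{s5}.

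\begin{lemma}\label{prop}
Let $I$ be a set of $N$ consecutive integers. Any choice of initial values $A_j(x)$, for $x\in I$ and $h<j\le k$, extends to a unique solution. The entries of its row $x$ are linear in the initial values. Their coefficients are universal polynomials in the entries of the pencil and of $u_N^{-1}$, $v_0^{-1}$, taken at sites within distance $\rho$ of the smallest interval containing $I$ and $x$. The integer $\rho$ depends only on $E,F,h,k$.
\end{lemma}
\begin{proof}
We have $\ell_N=v_0^{-1}u_N$. Each $\ell_i(x)$ is a polynomial in the coefficients of the pencil and in $v_0^{-1}$ at sites within distance $N-i$ of $x$. The coefficient of $\cS^{N+j}$ in $[A,L]$ vanishes if and only if, for all $x$,
\begin{multline*}
A_j(x)\ell_N(x+j)-\ell_N(x)A_j(x+N)\\
=\sum_{j<i\le k}\big(\ell_{N+j-i}(x)A_i(x+N+j-i)-A_i(x)\ell_{N+j-i}(x+i)\big).
\end{multline*}
Once the $A_i$ with $i>j$ are known, this determines each of $A_j(x)$ and $A_j(x+N)$ from the other. We conclude by descending induction over the finitely many values of $j$.
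\end{proof}

For a generic pencil, it follows that all the entries of a solution lie in a finite-dimensional $\K$-subspace of $\Bbbk$. Expanding in a basis of this subspace writes the solution as a $\Bbbk$-linear combination of solutions over $\K$. Each of them satisfies every homogeneous $\K$-linear condition satisfied by the original. By Lemma \ref{split}, the same applies to auxiliary pairs with $A_0=B_0=0$. We will refer to this as \emph{reduction to $\K$}.

\begin{remark}
For a generic pencil, nothing is lost by requiring $B$ to have finite support. Suppose that $A$, $\dot P$, $\dot Q$ are difference operators and that the variation $Q^{-1}(\dot P-\dot QL)$ of $L$ equals $[A,L]$. Then \eqref{lax} holds with $B=(\dot Q+QA)Q^{-1}$, so $BP$ and $BQ$ have finite support. If $PX+QY=1$ for some difference operators $X,Y$, then $B=(BP)X+(BQ)Y$ has finite support too.

To find $X$ and $Y$, let $Q$ act on finitely supported sequences of vectors over $\K$. Its cokernel is finite-dimensional, because its extreme coefficients are invertible. The image of $P$ spans this cokernel when $P=\cS^{\max E}$, hence also for generic $P$. This gives one block column of $X$ and $Y$. The shift automorphism of $\K$ gives the other columns, with the same bandwidth.
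\end{remark}

\section{Scattering of Auxiliary Operators}\label{s3}
In this section all pencils are normalized. We introduce the nonempty set of positive integers
\[
D=\{N-e\mid e\in E,\ e\ne N\}\cup\{-f\mid f\in F,\ f\neq0\}.
\]
We put $(\omega,\omega')=(v_0,u_N)$ if $|F|\ge2$, and $(\omega,\omega')=(u_N,v_0)$ if $F=\{0\}$. Thus $\omega$ is the leading coefficient of an operator with at least two terms.

The \emph{free} pencil is $(\cS^N,1)$. Its solutions form the space $\cC$ of operators with $N$-periodic coefficients and support in $(h,k]$. We grade $\cC$ by the exponent of $\cS$. If a pencil is free in the rows $x>T$, then by Lemma \ref{prop} each solution agrees in the rows $x>T+\rho$ with an element of $\cC$. This element is the \emph{outgoing part} of the solution, and it determines the solution. The \emph{incoming part} is defined in the same way at $-\infty$.

A \emph{perturbation} is a pencil $\pi$ with $\omega'=1$ which is free outside finitely many rows. For $C\in\cC$, let $A^C_\pi$ be its solution with incoming part $C$, and let $\Sigma_\pi C$ be the outgoing part of $A^C_\pi$.

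When $h=0$, the \emph{defect} of a solution consists of the coefficients of $BP-PA$ with exponent outside $E$ and those of $BQ-QA$ with exponent outside $F$. When $h<0$, the defect is $A_{<0}$. In both cases the defect is linear in $A$, and its row $x$ involves only rows of $A,P,Q$ at bounded distance from $x$. Let $\Delta(\pi,C)$ be the defect of $A_\pi^C$. We define two subspaces $U_0\subset U\subset\cC$.
\begin{itemize}
\item $C\in U_0$ if $\Delta(\pi,C)=0$ for every perturbation $\pi$.
\item $C\in U$ if, for every finite $J\subset\Z$, each entry of $\Delta(\pi,C)$ is a polynomial in the entries of $\pi$, as $\pi$ ranges over the perturbations which are free outside the rows $J$.
\end{itemize}
An element $c\cS^{nN}$ of $\cC$ is \emph{admissible} if $c$ is scalar and is $d$-periodic for every $d\in D$ with $d<nN-h$. Finally, a solution over $\K$ for a generic pencil is \emph{tame} if only finitely many of the irreducible polynomials $\det\omega(x)$ divide a denominator of an entry of its defect.

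\begin{theorem}\label{structure}
Assume that, over every field of characteristic zero,
\begin{equation}\label{star}
\text{$U_0$ has no nonzero homogeneous element of degree $\le h+\min D$.}
\end{equation}
Then every tame solution for a generic pencil has the form
\[
A=\sum_n c_n(L^n)_{>h},
\]
where each $c_n\cS^{nN}$ is an admissible element of the space $U$ over a subfield of $\K$. If the defect of $A$ vanishes, these elements lie in $U_0$.
\end{theorem}

The proof rests on five lemmas. The first one lets us place a perturbation to the right of a pencil which is eventually free.

\begin{lemma}\label{glue}
Let $\pi_1$ be a pencil which is free in the rows $x>T$, and let $A$ be a solution for $\pi_1$ with outgoing part $C$. Let $\pi_2$ be a perturbation which is free in the rows $x\le T'$, where $T'\ge T+2\rho+N$. Let $\pi_1\#\pi_2$ be the pencil equal to $\pi_1$ in the rows $x\le T'$ and to $\pi_2$ in the rows $x>T$. Then $\pi_1\#\pi_2$ has a solution equal to $A$ in the rows $x\le T'-\rho$ and to $A^C_{\pi_2}$ in the rows $x>T+\rho$.
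\end{lemma}
\begin{proof}
On $I=(T+\rho,T+\rho+N]$ both $A$ and $A_{\pi_2}^C$ agree with $C$. Take the solution with these initial values and apply Lemma \ref{prop}.
\end{proof}

\begin{lemma}\label{stable}
The spaces $U$ and $U_0$ are graded. For every $N$-periodic $\xi\in R$:
\begin{enumerate}
\item both are stable under $C\mapsto[\xi\cS^{-d},C]_{>h}$ for each $d\in D$;
\item $[\xi,C]\in U_0$ for all $C\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in\Bbbk^\times$ let $\tau$ be the automorphism $\cS\mapsto t\cS$. The linear change $(P,Q)\mapsto(t^{-N}\tau P,\tau Q)$ permutes the perturbations. It sends a solution $A$ to $\tau A$ and multiplies each entry of the defect by a power of $t$. So $U$ and $U_0$ are stable under every $\tau$, and are therefore graded.

Let $\pi_1,\pi$ be perturbations and fix a row $x$. Translating $\pi_1$ by a multiple of $N$ does not change $\Sigma_{\pi_1}$. After a large enough translation to the left, Lemma \ref{glue} gives
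\begin{equation}\label{cocycle}
\Delta(\pi,\Sigma_{\pi_1}C)=\Delta(\pi_1\#\pi,C)\quad\text{in row }x.
\end{equation}
The translation needed depends only on $x$ and on finite sets of rows outside which $\pi_1$ and $\pi$ are free. Hence $U$ and $U_0$ are stable under every $\Sigma_{\pi_1}$.

\smallskip
1. Let $\zeta(x)=\xi(x)$ for $x>0$ and $\zeta(x)=0$ otherwise, and put $Z=\zeta\cS^{-d}$. Then $[Z,\cS^N]=\mu\cS^{N-d}$, where $\mu(x)=\zeta(x)-\zeta(x+N)$ vanishes for all but finitely many $x$. Since $d\in D$, at least one of
\[
(\cS^N+t\mu\cS^{N-d},\,1),\qquad(\cS^N,\,1-t\mu\cS^{-d})
\]
is a perturbation. Call it $\pi_t$. In both cases $L=\cS^N+t[Z,\cS^N]+O(t^2)$.

By Lemma \ref{prop}, the entries of $A^C_{\pi_t}=C+tA'+O(t^2)$ are polynomials in $t$. As $C$ commutes with $\cS^N$, the coefficient of $t$ in $[A^C_{\pi_t},L]$ is $[A'-[Z,C],\cS^N]$. This operator has order at most $N+h$, so $A'-[Z,C]_{>h}$ has $N$-periodic coefficients. These coefficients vanish far to the left, hence everywhere. Thus
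\[
\Sigma_{\pi_t}C=C+t[\xi\cS^{-d},C]_{>h}+O(t^2).
\]
A subspace containing all the values of a polynomial in $t$ contains its coefficients, which proves the claim.

\smallskip
2. Let $g\in R$ be invertible and $N$-periodic. Put $\phi(x)=g(x)$ for $x>N$ and $\phi(x)=1$ otherwise. Then $\phi\cS^N\phi^{-1}=\ell\cS^N$, where $\ell(x)=g(x)^{-1}$ for $1\le x\le N$ and $\ell(x)=1$ otherwise. This is the operator $L$ of a perturbation $\pi_g$ in which only $\omega(1),\dots,\omega(N)$ differ from their free values. At these sites $\omega=g$ if $\omega=v_0$, and $\omega=g^{-1}$ if $\omega=u_N$. We have $A^C_{\pi_g}=\phi C\phi^{-1}$, so $\Sigma_{\pi_g}C=gCg^{-1}$.

Let $C\in U$ and fix $\pi$. By \eqref{cocycle}, each entry of $\Delta(\pi,gCg^{-1})$ is a polynomial in the entries of $\omega(1),\dots,\omega(N)$. It does not change when these matrices are all multiplied by the same nonzero number, so it is constant. Therefore $gCg^{-1}-C\in U_0$. Take $g=1+t\xi$ and differentiate this rational function of $t$ at $t=0$.
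\end{proof}

For $d\ge0$, we call a homogeneous element of $\cC$ \emph{$d$-central} if it commutes with $\xi\cS^{-d}$ for every $N$-periodic $\xi$.

\begin{lemma}\label{central}
A nonzero element $c\cS^j$ of $\cC$ is $d$-central if and only if $N$ divides $j$ and $c$ is scalar and $d$-periodic. In particular, $d$-central elements are $0$-central. If $\xi$ and $c$ are $N$-periodic and $[\xi\cS^{-d},c\cS^j]$ is $d$-central, then this commutator is zero.
\end{lemma}
\begin{proof}
We have $[\xi\cS^{-d},c\cS^j]=c'\cS^{j-d}$ with
\[
c'(x)=\xi(x)c(x-d)-c(x)\xi(x+j).
\]
Suppose that $c'=0$ for all $\xi$. If $N\nmid j$, the values $\xi(x)$ and $\xi(x+j)$ can be chosen independently, so $c=0$. If $N\mid j$, the choice $\xi=1$ shows that $c$ is $d$-periodic, and then $c(x)$ commutes with all matrices. The converse is clear.

Now fix $\xi$ and suppose that $c'\cS^{j-d}$ is nonzero and $d$-central. Then $j\equiv d \pmod N$, and so
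\[
\tr c'(x)=\psi(x)-\psi(x+d),\qquad \psi(x)=\tr\big(\xi(x)c(x-d)\big).
\]
Since $\psi$ is $N$-periodic, $\sum_{i=0}^{N-1}\tr c'(x+id)=0$. As $c'$ is scalar and $d$-periodic, this gives $c'=0$, a contradiction.
\end{proof}

\begin{lemma}\label{descent}
Under assumption \eqref{star}, every nonzero homogeneous element of $U$ is admissible.
\end{lemma}
\begin{proof}
Let $d_1=\min D$. Suppose that some homogeneous element of $U_0$ is not $d_1$-central, and choose such an element $C$ of least degree $j$. By \eqref{star} we have $j-d_1>h$. Some commutator $[\xi\cS^{-d_1},C]$ is nonzero. It lies in $U_0$ by Lemma \ref{stable}, and it is not $d_1$-central by Lemma \ref{central}. This contradicts the choice of $j$. So all homogeneous elements of $U_0$ are $d_1$-central, hence $0$-central.

Let $C=c\cS^j\in U$ be nonzero. Each $[\xi,C]$ lies in $U_0$, so it is $0$-central, so it is zero. Thus every homogeneous element of $U$ is $0$-central. In particular $N\mid j$ and $c$ is scalar. If $d\in D$ and $d<j-h$, then $[\cS^{-d},C]$ is a homogeneous element of $U$ of degree $j-d$. When $N\nmid d$ it must therefore vanish, which says that $c$ is $d$-periodic. When $N\mid d$ this periodicity is automatic.
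\end{proof}

\begin{lemma}\label{powers}
If $c\cS^{nN}$ is admissible, then $A=c(L^n)_{>h}$ is a solution for every normalized pencil, and $B=c(\tilde L^n)_{>h}$.
\end{lemma}
\begin{proof}
The sequence $c$ commutes with each term $u_{N-d}\cS^{N-d}$ and $v_{-d}\cS^{-d}$ for which $0\le d<nN-h$. Hence $\ord[c,Q]\le h-nN$ and $\ord[c,P]\le N+h-nN$, and consequently $\ord[c,L]\le N+h-nN$. It follows that $[cL^n,L]=[c,L]L^n$ has order at most $N+h$, and that $QcL^nQ^{-1}-c\tilde L^n$ has order at most $h$. Both bounds remain true when $cL^n$ is replaced by $c(L^n)_{>h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $I=\{1,\dots,N\}$, and let $\K_T\subset\K$ be the field generated by the entries in the rows $x\le T$ of the generic pencil. Choose $T\ge N+\rho$ so large that
\begin{itemize}
\item the initial values of $A$ on $I$ have entries in $\K_T$;
\item no $\det\omega(x)$ with $x>T$ divides a denominator of the defect of $A$;
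\item for $h<nN\le k$, the rows $I$ of $(L^n)_{>h}$ involve only rows $x\le T$ of the pencil.
\end{itemize}
By Lemma \ref{prop} and the second condition, each entry of the defect of $A$ is a polynomial over $\K_T$ in the entries of the rows $x>T$ and in the elements $\det\omega'(x)^{-1}$. The formulas of Lemma \ref{prop} are universal. Hence, for any specialization of these rows to a normalized pencil over $\K_T$, the same polynomials give the defect of the solution with the same initial values.

We now work over $\K_T$. Let $\pi_*$ be the specialization in which the rows $x>T$ are free. Let $A_*$ be the corresponding solution and $C$ its outgoing part. Given a finite set $J$ and a row $x$, translate both far to the right by a multiple of $N$. For a perturbation $\pi$ which is free outside $J$, the pencil $\pi_*\#\pi$ is one of our specializations. By Lemma \ref{glue}, row $x$ of its defect equals row $x$ of $\Delta(\pi,C)$. Since $\omega'=1$ in the specialized rows, this row is polynomial in the entries of $\pi$. Hence $C\in U$, and $C\in U_0$ if the defect of $A$ vanishes.

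By Lemmas \ref{stable} and \ref{descent}, $C=\sum c_n\cS^{nN}$ with admissible summands in $U$, respectively in $U_0$. Let $L_*$ be the operator $L$ of $\pi_*$. By Lemma \ref{powers}, $\sum c_n(L_*^n)_{>h}$ is a solution for $\pi_*$. Its outgoing part is $C$, so it equals $A_*$. By the third condition on $T$, the solutions $A$ and $\sum c_n(L^n)_{>h}$ have the same initial values. They are therefore equal.
\end{proof}

\section{Non-Arithmetic Supports}\label{s4}
In this section $h=0$ and the pair $(E,F)$ is not arithmetic. We prove the necessity part of Theorem \ref{main}.

\begin{theorem}\label{rigid}
If $(E,F)$ is not arithmetic, then every Lax deformation of a generic pencil is gauge.
\end{theorem}

We first determine the upper part of an auxiliary pair. In the next three lemmas the pencils are normalized.

\begin{lemma}\label{low}
Assumption \eqref{star} holds.
\end{lemma}
\begin{proof}
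Let $C=c\cS^j\in U_0$ be nonzero, with $0<j\le\min D$. For a perturbation with $u_N=v_0=1$ we have $\ord(L-\cS^N)\le N-j$ and $\ord(Q-1)\le-j$. Hence $A^C_\pi=C$ and $B=C$. For $e\in E\setminus\{N\}$, the coefficient of $\cS^{e+j}$ in $[C,P]$ is
\[
c(x)u_e(x+j)-u_e(x)c(x+e).
\]
It is nonzero if $c(x)\neq0$, $u_e(x+j)=1$ and $u_e(x)=0$. Thus $e+j\in E$ for every $e\in E\setminus\{N\}$, so $E$ is a progression with difference $j$. The same argument applies to $F$, and $(E,F)$ would be arithmetic.
\end{proof}

For $n\ge1$, let $\Omega_n$ be the set of sums of exactly $n$ elements of $E$ and any number of elements of $F$, with repetitions allowed. The next proof rules out cancellations by positivity and by comparing extreme shifts, an idea also used in \cite{C26}.

\begin{lemma}\label{rational}
If $|F|\ge2$, then $U=0$.
\end{lemma}
\begin{proof}
Otherwise, by Lemmas \ref{stable}, \ref{descent} and \ref{low}, the space $U$ contains a nonzero admissible element $c\cS^{nN}$, with $n\ge1$. By Lemma \ref{powers}, the corresponding pair is $A=c(L^n)_{>0}$, $B=c(\tilde L^n)_{>0}$.

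Each entry of its defect involves only finitely many rows of the pencil, and is a polynomial in their entries by the definition of $U$. In the entries of $Q$, the operator $BP-PA$ is homogeneous of degree $-n$ and $BQ-QA$ is homogeneous of degree $1-n$. A homogeneous polynomial of negative degree is zero. In the one case of degree zero, the entry does not depend on $Q$, and it vanishes at $Q=1$ because there $A=B$. So the defect vanishes identically. In particular, it vanishes for every pencil with $u_N=v_0=1$ over any extension of $\Bbbk$. We deduce from this that $(E,F)$ is arithmetic.

\medskip\noindent\underline{Step 1: the set $F$.}
Let $\theta$ be an indeterminate. Take $u_e(x)=\theta^x$ for $e\ne N$ and $v_f(x)=-\theta^x$ for $f\ne0$. Write $Q=1-V$ and $Y=PL^{n-1}$, so that
\[
L^n=\sum_{i\ge0}V^iY,\qquad \tilde L^n=\sum_{i\ge0}YV^i .
\]
Every coefficient of $V$, $Y$, $L^n$ and $\tilde L^n$ is a sum of terms $\theta^{\alpha x+\beta}$ with $\alpha\ge0$. So there are no cancellations, degrees in $\theta$ are nondecreasing in $x$, and each row of $L^n$ and of $\tilde L^n$ has support $\Omega_n$. For positive $j\in\Omega_n$ we claim that
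\begin{equation}\label{deg}
\deg_\theta (L^n)_j(x)\le\deg_\theta(\tilde L^n)_j(x).
\end{equation}
Indeed, both coefficients are sums over the decompositions $j=t+f_1+\dots+f_i$ with $t\in\supp Y$ and $f_1,\dots,f_i\in F\setminus\{0\}$. The respective terms are
\begin{gather*}
V_{f_1}(x)V_{f_2}(x+f_1)\cdots Y_t(x+f_1+\dots+f_i),\\
Y_t(x)V_{f_1}(x+t)\cdots V_{f_i}(x+t+f_1+\dots+f_{i-1}).
\end{gather*}
They have the same factors, evaluated at sites $\le x$ in the first term and at sites $\ge x$ in the second. This proves \eqref{deg}.

For $s<0$, the coefficient of $\cS^s$ in row $x$ of $QA-BQ$ is
\[
\sum\Big(c(x)\,\theta^{x+j}(\tilde L^n)_j(x)-c(x+f)\,\theta^x(L^n)_j(x+f)\Big).
\]
The sum runs over positive $j\in\Omega_n$ and $f\in F$ with $j+f=s$, so that $f<0$. Choose $x$ with $c(x)\neq0$. By \eqref{deg}, the first term in each bracket has strictly larger degree than the second, and the first terms cannot cancel one another. So the sum is nonzero unless it is empty. Therefore
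\begin{equation}\label{closure}
j\in\Omega_n,\quad f\in F,\quad 0<j<-f\quad\Longrightarrow\quad j+f\in F .
\end{equation}

Let $-p$ be the largest negative element of $F$. The set $\Omega_n$ contains $nN$ and is stable under subtraction of $p$. By \eqref{closure} it has no element in $(0,p)$. Hence all its positive elements are divisible by $p$, and $p\in\Omega_n$. Now \eqref{closure} gives $f+p\in F$ whenever $f\in F$ and $f<-p$. Thus $F$ is a progression with difference $p$.

\medskip\noindent\underline{Step 2: the set $E$.}
There is no $e\in E$ with $N-p<e<N$. Otherwise, since $p$ divides $nN$, the integer $(n-1)N+e$ would be a positive element of $\Omega_n$ not divisible by $p$.

Let $e\in E$ with $e<N-p$. Take $P=\cS^N+t\mu\cS^e$ and $Q=1-\cS^{-p}$, where $\mu$ is a scalar sequence. At $t=0$ we have $L^n=\tilde L^n=\cS^{nN}(1-\cS^{-p})^{-n}$, in which the coefficient of $\cS^p$ is a positive integer $\kappa$. All exponents of $B\cS^N-\cS^NA$ exceed $N$. Hence the coefficient of $\cS^{e+p}$ in $BP-PA$ is
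\[
t\kappa\big(c(x)\mu(x+p)-\mu(x)c(x+e)\big)+O(t^2),
\]
which is nonzero for suitable $x$ and $\mu$. So $e+p\in E$. Thus $E$ is also a progression with difference $p$, a contradiction.
\end{proof}

\begin{lemma}\label{upper}
Let $(A,B)$ be an auxiliary pair over $\K$ for a generic normalized pencil. If $|F|\ge2$, then $A_{>0}=B_{>0}=0$. If $F=\{0\}$, then
\[
A_{>0}=\sum_{n\ge1}c_n(L^n)_{>0},
\]
where $c_n$ is scalar, $N$-periodic, and $e$-periodic for every $e$ which occurs in an $n$-tuple of elements of $E$ with positive sum.
\end{lemma}
\begin{proof}
By Lemma \ref{split}, $A_{>0}$ is a solution for $k$ large. The terms $A_0,B_0$ contribute nothing to \eqref{lax} outside $E$ and $F$. So, up to sign, the defect of $A_{>0}$ consists of coefficients of $B_{<0}P-PA_{<0}$ and $B_{<0}Q-QA_{<0}$.

Apply Lemmas \ref{split} and \ref{prop} to the reflected pencil. They show that an irreducible factor of a denominator in $(A_{<0},B_{<0})$ either comes from one of finitely many initial values, or is one of the polynomials $\det u_{\min E}(x)$, $\det v_{\min F}(x)$. The coefficient $\omega$ is neither $u_{\min E}$ nor $v_{\min F}$. Hence $A_{>0}$ is tame, and we can apply Theorem \ref{structure} together with Lemmas \ref{low} and \ref{rational}.

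For the last assertion, let $e\neq N$ occur in an $n$-tuple with positive sum. Then $e+(n-1)N>0$, that is, $N-e<nN$. By admissibility $c_n$ is $(N-e)$-periodic, hence $e$-periodic.
\end{proof}

When $F$ is a singleton, the defects of the upper and lower parts may cancel. To deal with this we need an additive fact which holds for every $n$, and not only for large $n$.

\begin{lemma}\label{word}
Suppose that $E$ is not an arithmetic progression and that $\min E<0<\max E$. For every $n\ge1$ there are $e_0,\dots,e_n\in E$ whose sum $s$ satisfies $s\notin E$ and $e_0>s>e_n$.
\end{lemma}
\begin{proof}
Pass from $(n-1)\min E$ to $(n-1)\max E$ through sums of $n-1$ elements of $E$, at each step replacing one summand by the next element of $E$. Since $|E|\ge3$, each step is shorter than $\max E-\min E$. The walk starts at a nonpositive integer and ends at a nonnegative one, so it meets the open interval $(-\max E,-\min E)$ at some point $t$. The set $E'=E+t$ then has both positive and negative elements.

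Suppose that $y+z\in E'$ for all $y,z\in E'$ with $y>0>z$. Let $p$ be the smallest positive element of $E'$ and $-p'$ its largest negative element. Then $p-p'\in E'$ lies strictly between them, so $p=p'$ and $0\in E'$. We can subtract $p$ from any positive element of $E'$, and add $p$ to any negative element, without leaving $E'$. Hence $E'$ is a progression, which is false.

So there are $e_0,e_n\in E$ with $e_0+t>0>e_n+t$ and $s=e_0+t+e_n\notin E$. These inequalities say that $e_0>s>e_n$. Finally, write $t=e_1+\dots+e_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $(A,B)$ be auxiliary. After subtracting a gauge deformation and reducing to $\K$, we may assume that $A_0=B_0=0$ and that all entries lie in $\K$.

\medskip\noindent\underline{Case 1: $|E|\ge2$ and $|F|\ge2$.}
The upper part of $(A,B)$ vanishes, by Lemma \ref{split} if $\max E=\max F$, and by Lemma \ref{upper} after normalization otherwise. By reflection the lower part vanishes as well.

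\medskip\noindent\underline{Case 2: one of the supports is a singleton.}
We may assume that $F=\{0\}$. Then $E$ is not a progression, $L=v_0^{-1}P$, $B=v_0Av_0^{-1}$ and $BP-PA=v_0[A,L]$. If $\max E=0$, then $A_{>0}=0$ by Lemma \ref{split}. If $\max E<0$, normalization exchanges $P$ and $Q$, and $A_{>0}=0$ by the first part of Lemma \ref{upper}. If $\max E>0$, the second part of that lemma applies. Arguing in the same way after reflection, we obtain
\begin{equation}\label{form}
A=\sum_{n\ge1}\big(c_n(L^n)_{>0}+\bar c_n(L^n)_{<0}\big)
\end{equation}
with periodic scalar sequences $c_n,\bar c_n$. The sequence $c_n$ (respectively $\bar c_n$) is $e$-periodic whenever $e$ occurs in an $n$-tuple from $E$ with positive (respectively negative) sum. In particular, $c_n$ is $e$-periodic for all positive $e\in E$, and $\bar c_n$ is $e$-periodic for all negative $e\in E$.

It is enough to show that we can take $c_n=\bar c_n$. Indeed, $c_n$ then commutes with $L$. So $A$ differs by an element of $R$ from $\sum c_nL^n$, which commutes with $L$, and the deformation is gauge. If $\min E\ge0$ or $\max E\le0$, one of the two truncations in \eqref{form} is zero and there is nothing to prove. We therefore assume $\min E<0<\max E$.

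The sequences $c_n,\bar c_n$ take finitely many values in $\K$. For $x$ large, the entries of the pencil near row $x$ are thus algebraically independent over the field generated by these values, and we may specialize them. Set $v_0=1$ there. The $n$th summand of \eqref{form} contributes to $[A,L]$ a term which is homogeneous of degree $n+1$ in the $u_e$. So in row $x$ each of these contributions is supported in $E$.

Fix $n$, write $c=c_n$ and $\bar c=\bar c_n$, and take $s$ from Lemma \ref{word}. The coefficient of $\cS^s$ in the $n$th contribution is a sum over the tuples $(e_0,\dots,e_n)$ from $E$ with sum $s$. The term of a tuple is the product
\[
u_{e_0}(x)\,u_{e_1}(x+e_0)\cdots u_{e_n}(x+e_0+\dots+e_{n-1})
\]
multiplied by a weight. The first $n$ entries of the tuple have sum $s-e_n\ne0$, and the last $n$ have sum $s-e_0\neq0$. By the periodicities above, the weight is
\[
\begin{array}{ll}
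c(x)-c(x+e_0)=0&\text{if } e_0<s \text{ and } e_n<s,\\[0.2em]
\bar c(x)-\bar c(x+e_0)=0&\text{if } e_0>s \text{ and } e_n>s,\\[0.2em]
c(x)-\bar c(x+e_0)=c(x)-\bar c(x+s)&\text{if } e_0>s>e_n,\\[0.2em]
\bar c(x)-c(x+e_0)=\bar c(x)-c(x+s)&\text{if } e_0<s<e_n.
\end{array}
\]
Let $W$ and $W'$ be the sums of the products over the tuples of the third and fourth kinds. Since $s\notin E$, we have
\[
\big(c(x)-\bar c(x+s)\big)W+\big(\bar c(x)-c(x+s)\big)W'=0 .
\]
Now specialize $u_e(x+y)=\theta^y$. The product attached to a tuple becomes
\[
\theta^{\,ne_0+(n-1)e_1+\dots+e_{n-1}}.
\]
By Lemma \ref{word}, $W\neq0$. Exchanging $e_0$ and $e_n$ takes a tuple of the fourth kind to one of the third kind and strictly increases the exponent. Hence $\deg_\theta W>\deg_\theta W'$, and so $c(x)=\bar c(x+s)$. For a tuple of the third kind we obtain
\[
c(x+e_0)=c(x)=\bar c(x+s)=\bar c(x+e_0)
\]
for all large $x$. Both sequences are periodic, so $c=\bar c$.
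\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Identify $z\in\Mat_r(\mathcal F)$ with the sequence $x\mapsto\cS^x(z)$. Let $\alpha,\beta$ be sequences of matrices whose entries are new indeterminates. We claim that $(\alpha P\beta,\alpha Q\beta)$ is generic. Its leading coefficients are $\alpha(x)\beta(x+\max E)$ and $\alpha(x)\beta(x+\max F)$. Since $\max E\ne\max F$, we can give them arbitrary invertible complex values by solving a recurrence for $\beta$. The remaining coefficients can then be given arbitrary values too. Hence the entries satisfy no polynomial relation.

Apply Theorem \ref{rigid} to the auxiliary pair $(\beta^{-1}A\beta,\alpha B\alpha^{-1})$. We obtain sequences of matrices $a,b$ over $\mathcal F(\alpha,\beta)$ with
\[
\partial P=bP-Pa,\qquad\partial Q=bQ-Qa .
\]
The leading coefficients give $b(x)=a(x+\max E)=a(x+\max F)$. Thus $a$ and $b$ are periodic with the same mean, and they involve only finitely many indeterminates. For large $x$, these indeterminates enter the equations
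\[
\cS^x(\partial u_e)=b(x)\cS^x(u_e)-\cS^x(u_e)a(x+e)
\]
only through $a$ and $b$. Specialize them to complex numbers, avoiding the poles of $a$ and $b$. Then apply $\cS^{-x}$ and average over a period. This gives $\partial u_e=[K,u_e]$, where $K$ is the common mean of the specialized sequences. In the same way $\partial v_f=[K,v_f]$.
\end{proof}

\begin{example}
The scalar operator $L=(1+v\cS^{-1})^{-1}(\cS^2+u)$ has no nonzero local flow of the form \eqref{lax}. The supports of its numerator and denominator are both progressions, but their common differences are $2$ and $1$.
\end{example}

\begin{example}
Let $L$ be a bi-infinite band matrix whose nonzero diagonals are indexed by a set $E$ which is not a progression. Let the entries on these diagonals be independent random variables with densities. Almost surely they are algebraically independent over $\mathbb Q$, and we can apply Theorem \ref{rigid} to $(vL,v)$ with $v$ another such random sequence. We find that, almost surely, every band matrix $A$ with $\supp[A,L]\subset E$ satisfies $[A,L]=[a,L]$ for some diagonal matrix $a$.
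\end{example}

\begin{remark}
The independence of the coefficients cannot be dropped. If $M=\cS+u\cS^{-2}$, then $L=M^2+M$ has support $\{2,1,-1,-2,-4\}$ and inherits all the Narita--Itoh--Bogoyavlensky flows of $M$.
\end{remark}

\section{Arithmetic Supports}\label{s5}
In this section the pencil is generic, and $E$ and $F$ are progressions with the same common difference $p$. Auxiliary pairs are obtained by the usual construction, and our task is to decide which of them give gauge deformations.

\begin{theorem}\label{arith}
The space of Lax deformations modulo gauge is zero if $E=F$, or if $r=1$ and $\{E,F\}=\{\{i\},\{i,j\}\}$. In all other cases it is infinite-dimensional.
\end{theorem}

We need one lemma on operators commuting with $L$.

\begin{lemma}\label{commutant}
Let the pencil be normalized, and let $A$ be a difference operator with nonnegative support which commutes with $L$. Then
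\[
A_{>0}=\sum_{n\ge1}c_n(L^n)_{>0},
\]
where each $c_n$ is scalar, $N$-periodic and $p$-periodic. If $|F|\ge2$ or $\min E<0$, then $A_{>0}=0$.
\end{lemma}
\begin{proof}
Take $h=-1-\max D$ and $k$ large. Then $A$ is a solution with zero defect, and we may reduce to $\K$. For the free pencil the defect of $C\in\cC$ is $C_{<0}$. So $U_0$ has no nonzero element of negative degree, and \eqref{star} holds. By Theorem \ref{structure}, $A=\sum_{n\ge0}c_n(L^n)_{>h}$ with $c_n\cS^{nN}\in U_0$ admissible. Since $p\in D$ and $p<nN-h$, each $c_n$ is $p$-periodic.

Suppose that $|F|\ge2$ or $\min E<0$, and let $n\ge1$. Inside $\Omega_n$ we can descend from $nN$ to a negative integer by steps of length $p$. So $\Omega_n$ contains some $j$ with $h<j<0$. Given $x$, take a perturbation with $v_0=1$, with all $u_e=1$, and with $v_f=-1$ for $f\neq0$, on a long interval around $x$. Then $(L^n)_j(x)$ is a positive integer. The product $c_n(x)(L^n)_j(x)$ is part of $\Delta(\pi,c_n\cS^{nN})$, so it vanishes. Hence $c_n=0$.
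\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
Terms of an auxiliary pair with exponents outside $p\Z$ contribute to \eqref{lax} only outside $E+p\Z$ and $F+p\Z$, where the other terms contribute nothing. Their total contribution is therefore zero, and we may discard them. Conversely, an upper pair supported in $p\Z$ is auxiliary. Indeed, the exponents of $BP-PA$ lie in $E+p\Z$ and between $\min E$ and $\max E$, and similarly for $Q$. The same holds for lower pairs. So the deformations modulo gauge are spanned by those of the upper and lower pairs supported in $p\Z$. If $E=F$, these pairs are all zero by Lemma \ref{split}.

Let $E\neq F$. After a reflection if necessary, $\max E\neq\max F$, and we normalize the pencil. Since $\supp L\subset N+p\Z$, the recurrence of Lemma \ref{prop} splits according to the class of $j$ modulo $p$. Hence the upper pairs supported in $\{p,2p,\dots,lp\}$ form a space of dimension $lNr^2$. If such a pair $(A,B)$ gives a gauge deformation, then by \eqref{ident} the operator $A-a$ commutes with $L$ for some $a\in R$, and Lemma \ref{commutant} applies to it.

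\medskip\noindent\underline{Case 1: $|F|\ge2$ or $\min E<0$.}
By Lemma \ref{commutant}, no nonzero upper pair gives a gauge deformation. The quotient is infinite-dimensional.

\medskip\noindent\underline{Case 2: $F=\{0\}$ and $\min E>0$.}
After a reflection, normalization exchanges $P$ and $Q$. This brings us back to Case 1.

\medskip\noindent\underline{Case 3: $F=\{0\}$ and $E=\{0,p,\dots,mp\}$.}
Here $N=mp$, and there are no nonzero lower pairs by Lemma \ref{split}. The upper pairs supported in $\{p,2p,\dots,lN\}$ form a space of dimension $lpm^2r^2$. By Lemma \ref{commutant}, those which give gauge deformations have $A=\sum_{n=1}^lc_n(L^n)_{>0}$ with $c_n$ scalar and $p$-periodic. Every such $A$ does give a gauge deformation, because $c_nL^n$ commutes with $L$ and has nonnegative support. These operators form a space of dimension $lp$, so the quotient has dimension $lp(m^2r^2-1)$. This is zero for all $l$ if $m=r=1$, and unbounded otherwise. Up to the three symmetries, $m=1$ is exactly the case $\{E,F\}=\{\{i\},\{i,j\}\}$.
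\end{proof}

\begin{example}
The second exception disappears for matrices. Let $P=\cS+u$ and $Q=1$, where the entries of $u$ are independent. As in the proof of Corollary \ref{local}, this pencil is equivalent to a generic one. Its upper pairs of order one are $A=B=K\cS$ with $K$ a constant matrix, and
\[
[K\cS,P]=\big(Ku(x+1)-u(x)K\big)\cS .
\]
By Case 3 above, this deformation is gauge exactly when $K$ is a multiple of the identity.
\end{example}

\section{Conclusion}
We have shown that a generic rational difference operator with matrix coefficients has either no Lax deformation modulo gauge or infinitely many independent ones, and we have determined which alternative holds for every pair of supports. The second alternative requires two arithmetic progressions with the same common difference. In particular, no sporadic support carries an isolated flow, whether local or not. This answers the question of \cite{C26} on matrix and rational operators with independent coefficients.

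Two problems are not addressed by our method. The first is the classification of reductions, in which the coefficients satisfy relations, as in the discrete Sawada--Kotera lattices of \cite{AP11}. The second concerns matrix coefficients with prescribed zero entries. In both settings the leading coefficient may no longer vary freely, and Lemma \ref{stable} would need a substitute.

\end{document}
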